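\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,parskip}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathcal{R}}

\title{The Minimax Regret of\\ Online Fair Division with Bandit Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of $T$ items, each of one of $m$ types, must be allocated online among $n$ players whose normalized mean values are learned from bandit feedback. The aim is high social welfare, subject to proportionality in expectation at every step with probability $1-1/T$. We show that the minimax regret of this problem is, up to universal constants,
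\[
\min\Big\{T\min(n,m),\ n^{3/2}m\sqrt{T(m+\log T)}\Big\}.
\]
The best previous bound was $\tilde O(n^5m^3\sqrt T)$. It required the means to lie in a fixed interval $[a,b]$ with $a>0$, and its algorithm took exponential time. Our algorithm needs no such interval and uses $O(T)+\mathrm{poly}(n,m,\log T)$ arithmetic operations. When an interval is given, we obtain regret $O(\min(n,b/a)\sqrt{nm^3T\log T})$ and show that the polynomial dependence on every parameter is optimal.
\end{abstract}

\section{Introduction}

Many allocation decisions must be made before the preferences of the recipients are understood. A food bank, for instance, has to send each perishable donation to some pantry on the day it arrives, and it finds out how useful the donation was only from the pantry that received it. The food bank would like to send each kind of food where it does the most good. It also owes every pantry a fair share, including during the period in which it is still learning.

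\citet{PSZ} modeled this as a constrained bandit problem. There are $n$ players and $m$ item types, and the mean value of each player for each type is unknown. At each of $T$ steps, the randomized allocation must give every player at least a $1/n$ share of her expected value for the next item. Regret is measured against the fair allocation of greatest welfare. They showed that the optimal dependence on $T$ is $T^{2/3}$, up to logarithms. \citet{SZ} then showed that regret $\tilde O(n^5m^3\sqrt T)$ is possible when each player's mean values sum to one.

That theorem identifies the exponent of $T$, but leaves the cost of fairness largely undetermined. Without fairness constraints, the regret on the same scale is of order $\sqrt{nm^3T}$. The theorem also treats a positive lower bound on all means as a constant, which excludes a pantry that has no use for some kind of food. Finally, its algorithm searches an exponentially large grid. This paper resolves these three issues.

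\subsection{Our Contributions}

Our main result is a pair of upper and lower bounds that match up to universal constants for all $n,m\ge2$ and all $T\ge2^{10}$ (Theorems \ref{thm:upper} and \ref{thm:lower}). The table omits the trivial bounds that are linear in $T$.

\begin{center}\small
\begin{tabular}{llll}
\hline
 & Normalized means & Upper bound & Lower bound\\
\hline
\citet{SZ} & in a fixed $[a,b]$ & $\tilde O(n^5m^3\sqrt T)$ & $\tilde\Omega(\sqrt T)$\\
This paper & arbitrary & $n^{3/2}m\sqrt{T(m+\log T)}$ & the same\\
This paper & in $[a,b]$ & $\bar\kappa\sqrt{nm^3T\log T}$ & $\bar\kappa m\sqrt{nT(m+\log T)}$\\
\hline
\end{tabular}
\end{center}

Here $\bar\kappa=\min(n,b/a)$. The last lower bound holds for a suitable interval of any ratio $b/a\ge20$. For such an interval of constant ratio, with $m\le n$ and $T\ge8n^3$, we also match the last upper bound up to a constant.

Up to logarithms, then, proportionality multiplies the regret by $\min(n,b/a)$. In particular, the assumption $a>0$ can be dropped. \citet{SZ} regard it as necessary because of an impossibility result of \citet{PSZ}, but that result concerns values that are not normalized. Our algorithm solves only $O(n\log^2T)$ convex programs in total. This answers the question of \citet{SZ} of whether their regret rate can be achieved in linear time.

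\subsection{Related Work}

The closest works are those of \citet{PSZ} and \citet{SZ}, whose model we use. Both create slack in the constraints by collecting allocation from players who have a surplus. Part II of our Lemma \ref{lem:reserve} is a version of that idea. Part I, which removes the dependence on $a$, uses normalization in a different way. \citet{Yamada} also learn values from bandit feedback, but optimize Nash welfare and impose no constraint at each step.

In safe bandits, a standard device is to move an action toward a strictly feasible one, or to scale it into a set known to be safe \citep{Pacchiano,Hutchinson}. The regret then depends on a feasibility margin; see \citet{Zuo} for recent work on this dependence. Our repair step is an instance of this device. Here, however, no strictly feasible allocation is known at the start, and none need exist.

We also borrow several general techniques. The use of a logarithmic barrier to keep an unknown optimum explored comes from contextual bandits \citep{Agarwal,SimchiLevi}. Playing averages of a learner's proposals is related to anytime online-to-batch conversion \citep{Cutkosky}. Replacing a union bound over arms by a peeling argument follows \citet{Audibert}. Our lower bounds use change-of-measure arguments in the style of \citet{Auer}; see \citet{LS} for the standard inequalities.

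\section{Model}

There are $n\ge2$ players, $m\ge2$ types and $T\ge2^{10}$ rounds. The unknown mean matrix $\mu\in\mathbb R_{\ge0}^{n\times m}$ is \emph{normalized}, meaning that each row sums to $1$. An \emph{allocation} is a nonnegative $n\times m$ matrix whose columns sum to $1$.

In round $t$ the algorithm chooses an allocation $X^t$. A uniformly random type $k$ then arrives, and the item goes to player $i$ with probability $X^t_{ik}$. The algorithm observes only that player's value, which is an independent draw from a fixed distribution with mean $\mu_{ik}$. The algorithm may toss coins and remember them.

We take the noise to be $1$-sub-Gaussian. For a known parameter $\sigma\ge1$, multiply the quantities $\gamma,\lambda,\epsilon^j_e,\zeta_i$ defined below by $\sigma$. The proof is unchanged, and the upper bounds are multiplied by $\sigma$.

\subsection{Regret and Problem Formulation}

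\begin{definition}
An allocation $X$ is \emph{proportional} if $X_i\cdot\mu_i\ge1/n$ for all $i$. Its \emph{welfare} is $W(X)=\sum_iX_i\cdot\mu_i$. Let $Y$ be a fixed proportional allocation of maximum welfare. The \emph{regret} of an algorithm is $\sum_{t=1}^T(W(Y)-W(X^t))$.
\end{definition}

These are the definitions of \citet{SZ}, on the same scale.

\begin{problem}
An algorithm \emph{guarantees regret $\Reg$} on a class of instances if, on each of them, with probability at least $1-1/T$, every $X^t$ is proportional and the regret is at most $\Reg$. Find the least $\Reg$ that can be guaranteed.
\end{problem}

The uniform allocation $U$, with all entries $1/n$, is always proportional and has welfare $1$. We call $S=W(Y)-1$ the \emph{surplus}. Every proportional allocation has welfare at least $1$, so it incurs regret at most $S$ per round. We have $S\le\min(n,m)$. If the means lie in $[a,b]$, then also $S\le bm\le b/a$.

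\subsection{Notation}

We write $X_i$ for row $i$ of $X$, $\one$ for the all-ones vector in $\mathbb R^m$, and $x_+=\max(x,0)$. The index $e$ ranges over pairs $(i,k)$. Matrix inequalities are entrywise, and logarithms are natural. All constants, including those in $O(\cdot)$ and $\Omega(\cdot)$, are universal. The \emph{deficit} of an allocation is $D(X)=\sum_i(1/n-X_i\cdot\mu_i)_+$.

\section{Main Results}

\subsection{Algorithm Overview}

\begin{thm}\label{thm:upper}
Algorithm \ref{alg} uses $O(T)+\mathrm{poly}(n,m,\log T)$ arithmetic operations.
\begin{enumerate}
\item[(a)] On all normalized instances, it guarantees regret
\[
O\Big(\min\big\{T\min(n,m),\ n^{3/2}m\sqrt{T(m+\log T)}\big\}\Big).
\]
\item[(b)] On normalized instances with means in a known interval $[a,b]$, $a>0$, it guarantees regret
\[
O\Big(\min\big\{bmT,\ \min(n,b/a)\sqrt{nm^3T\log T}\big\}\Big).
\]
\end{enumerate}
\end{thm}

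The algorithm is built around the following object.

\begin{definition}
A \emph{reserve} is a triple $(R,P,\rho)$ with $R\in\mathbb R_{\ge0}^{n\times m}$, $P\in\mathbb R_{\ge0}^m$ and $\rho\ge0$ such that
\[
\textstyle\sum_iR_i+P=\one,\qquad R_i\cdot\mu_i\ge1/n\quad\text{and}\quad P\cdot\mu_i\ge\rho\quad\text{for all }i.
\]
\end{definition}

Thus $R$ satisfies every player and leaves over a pile $P$ that each of them values at $\rho$ or more. Given an allocation $A$ and numbers $d_i\ge0$ with sum $d$, the \emph{repair} of $A$ is the matrix $X$ with rows
\begin{equation}\label{eq:repair}
X_i=\frac{\rho A_i+dR_i+d_iP}{\rho+d}.
\end{equation}

\textbf{Parameters.} Set
\[
L=\lceil4\log T\rceil,\qquad J=nL,\qquad \tau_0=16mJ,\qquad \gamma(\tau)=m\sqrt{n(m+L)/\tau}.
\]
There are two versions of the algorithm, which differ in the parameters $K$ and $\lambda$ and in how the reserve is found:
\[
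\text{I: }\ K=n,\ \ \lambda(\tau)=2\gamma(\tau);\qquad\quad
\text{II: }\ K=b/a,\ \ \lambda(\tau)=2m\sqrt{nmL/\tau}.
\]
In both, $\lambda\ge2\gamma$ and $S\le K$. Version II is used only for part (b) with $b/a\le n$. The universal constant $C_1$ is fixed in Appendix \ref{app:phase}, and $C_2=5C_1+23$.

\textbf{Proposals.} After a warm-up, the algorithm runs in phases of $J+1$ blocks. A phase has a length parameter $\tau$ and a starting allocation $Q>0$. For $j=1,\dots,J$ it computes a \emph{proposal} $Z^j$. The \emph{target} $A^j$ of block $j$ and the \emph{exposure} $M^j$ before that block are given by $A^0=Q$ and
\begin{equation}\label{eq:target}
A^j=(1-\omega_j)Q+\sum_{s=1}^j\frac{j-s+1}{J(J+1)}Z^s,\qquad
M^j=\tau Q+\frac\tau J\sum_{s=1}^{j-1}A^s,
\end{equation}
where $\omega_j=\frac{j(j+1)}{2J(J+1)}\le\frac12$. Define
\begin{gather*}
F(X;\mu')=\sum_i\Big[X_i\cdot\mu'_i-4K\big(\tfrac1n-X_i\cdot\mu'_i\big)_+\Big],\qquad
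\epsilon^j_e=\frac{4\sqrt m}{(\tau Q_eM^j_e)^{1/4}},\\
H(z)=\int_0^z\log(1+u)\,du,\qquad \eta=\frac{2C_1K\gamma(\tau)}{nm}.
\end{gather*}
Let $\mathcal K$ be the set of allocations with $\sum_eX_e/Q_e\le4nm$. Given an estimate $\hat\mu$, the proposal $Z^j$ solves the concave program
\begin{equation}\label{eq:program}
\max_{X\in\mathcal K}\ F(X;\hat\mu)+\eta\sum_e\log(Q_e+X_e)-5K\sum_e\epsilon^j_e\,Q_e\,H(X_e/Q_e).
\end{equation}

\textbf{Labels.} In block $j$ the algorithm plays an allocation $X^j\ge A^j/2$. An observation of pair $e$ is labeled \emph{learning} with probability $A^j_e/(4X^j_e)$, labeled \emph{checking} with the same probability, and discarded otherwise. An empty average is taken to be $0$.

\begin{algorithm}[htb]
\caption{Reserve and Repair}\label{alg}
\begin{algorithmic}
\State Play $U$. After $\tau=\tau_0,2\tau_0,4\tau_0,\dots$ rounds, compute $(R,P,\rho)$ from the empirical means by Lemma \ref{lem:reserve} with $\lambda=\lambda(\tau)$. Stop at the first $\tau$ with $\rho\ge C_2\lambda(\tau)$.
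\State $Q\gets U$, $X^0\gets U$
\Loop \Comment{one phase; halt as soon as round $T$ has been played}
  \State Discard all samples. Play $X^0$ for $\tau$ rounds.
  \For{$j=1,\dots,J$}
    \State $\hat\mu\gets$ means of the learning samples, clipped to $[0,1]$
    \State $\tilde\mu\gets$ means of the checking samples
    \State Compute $Z^j$ by \eqref{eq:program} and $A^j$ by \eqref{eq:target}.
    \State $\zeta_i\gets\big(32mL\sum_k(A^j_{ik})^2/M^j_{ik}\big)^{1/2}$ and $d_i\gets(1/n-A^j_i\cdot\tilde\mu_i+\zeta_i)_+$ for all $i$
    \State If $\sum_id_i>\rho$, \emph{abort} and play $U$ in all remaining rounds.
    \State $X^j\gets$ the repair \eqref{eq:repair} of $A^j$. Play $X^j$ for $\tau/J$ rounds.
  \EndFor
  \State $Q\gets A^J$, $X^0\gets X^J$, $\tau\gets2\tau$
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Intuition}

Repair removes one unit of deficit at a welfare cost of about $S/\rho$. Both $S$ and $\rho$ may be tiny, but a reserve with $S/\rho=O(K)$ can be found from uniform samples. The warm-up is long only when $S$ is small, and then $U$ is nearly optimal. Once the reserve is known, the constraints can be replaced by the penalty in $F$.

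The rest of the design serves to replace $m\log T$ by $m+\log T$. To verify that a player is treated fairly, we need one confidence interval for her bundle, and not one for each type. The errors of different types then add in quadrature. This gain is lost if the allocation jumps onto pairs that have few samples, so \eqref{eq:target} introduces each proposal gradually. A proposal may also concentrate on the few pairs whose values are badly overestimated. The last term of \eqref{eq:program} prevents this. It costs little on pairs that really are good, because their error $\epsilon^j_e$ falls as they are used. The logarithmic term keeps $Y$ inside $\mathcal K$ in the next phase.

\section{Properties of Proportionality Constraints}

We need two facts about reserves. The first is that repair restores fairness cheaply. Define the convex function
\[
G(X)=W(Y)-F(X;\mu)=W(Y)-W(X)+4KD(X).
\]

\begin{lemma}\label{lem:repair}
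Let $(R,P,\rho)$ be a reserve with $\rho>0$ and $S\le2K\rho$. Let $A$ be an allocation, and let $d_i\ge(1/n-A_i\cdot\mu_i)_+$ for all $i$. Then the repair $X$ is a proportional allocation, and
\[
G(A)\ge2KD(A)\ge0,\qquad W(Y)-W(X)\le G(A)+2Kd.
\]
If $d\le\rho$, then $X\ge A/2$.
\end{lemma}

\begin{proof}
The columns of $X$ sum to $1$, and $(\rho+d)X_i\cdot\mu_i\ge\rho(A_i\cdot\mu_i+d_i)+d/n\ge(\rho+d)/n$. So $X$ is a proportional allocation. Also $(\rho+d)W(X)\ge\rho W(A)+d$, which gives
\[
0\le W(Y)-W(X)\le\frac{\rho\,(W(Y)-W(A))+dS}{\rho+d}.
\]
For the smallest permitted $d_i$ we have $d=D(A)$, and the display gives $W(Y)-W(A)\ge-2KD(A)$. This is the first inequality. The second follows from the display, since $W(Y)-W(A)\le G(A)$ and $G(A)\ge0$. The last claim is immediate from \eqref{eq:repair}.
\end{proof}

The second fact is that a good reserve can be computed from rough estimates.

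\begin{lemma}\label{lem:reserve}
Given $\hat\mu$ and $\lambda>0$, one can compute in polynomial time a reserve with $S\le K(\rho+2\lambda)$ in each of the following cases.
\begin{enumerate}
\item[I.] $K=n$, and $\|\hat\mu_i-\mu_i\|_1\le\lambda$ for all $i$.
\item[II.] $K=b/a$, the means lie in $[a,b]$, and $|\hat\mu_e-\mu_e|\le\lambda/m$ for all $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case I.} Let $Z$ give each type to a player with the largest estimate for it, and put $\ell_i=\min\{1,Z_i\cdot\hat\mu_i-\lambda\}$. We have $Z_i\cdot\hat\mu_i-\lambda\le Z_i\cdot\mu_i\le1$. Hence $\ell_i\le Z_i\cdot\mu_i$ and
\[
\sum_i\ell_i\ge\sum_iY_i\cdot\hat\mu_i-n\lambda\ge1+S-2n\lambda.
\]
If $\sum_i\ell_i\le1$, return $(U,0,0)$. Otherwise return
\[
R_i=\frac{Z_i+(1-\ell_i)\one}{n},\qquad \rho=\frac{\sum_i\ell_i-1}{n},\qquad P=\rho\one.
\]
Then $\sum_iR_i+P=\one$. Normalization gives $P\cdot\mu_i=\rho$ and $R_i\cdot\mu_i=(Z_i\cdot\mu_i+1-\ell_i)/n\ge1/n$. In both cases $\rho\ge S/n-2\lambda$.

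\emph{Case II.} Put $\underline\mu_e=\max\{a,\hat\mu_e-\lambda/m\}$, so that $\underline\mu_e\le\mu_e\le\underline\mu_e+2\lambda/m$. Maximize $\rho=a\|P\|_1$ over $R,P\ge0$ subject to $\sum_iR_i+P=\one$ and $R_i\cdot\underline\mu_i\ge1/n$ for all $i$. Return $(U,0,0)$ if this linear program is infeasible. The output is a reserve.

It remains to show $\rho\ge Sa/b-2\lambda$ when the right side is positive. Scale down each row $Y_i$ until its true value is $1/n$. This frees total mass at least $S/b$. Under $\underline\mu$, the scaled rows fall short of $1/n$ by at most $2\lambda$ in total. Returning mass at most $2\lambda/a$ covers these shortfalls and leaves a pile of mass at least $S/b-2\lambda/a$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

The following lemma describes one phase. It is proved in Appendix \ref{app:phase}.

\begin{lemma}\label{lem:phase}
Condition on the history at the start of a phase with $\tau_0\le\tau\le T$, and write $\gamma=\gamma(\tau)$. Suppose that $(R,P,\rho)$ is a reserve with $S\le2K\rho$ and $\rho\ge2C_2\gamma$, that $X^0\ge Q/2$, and that for some $B\ge0$,
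\begin{equation}\label{eq:inv}
\begin{aligned}
\min_e\tau Q_e&\ge16mL, &\qquad \sum_eY_e/Q_e&\le4nm,\\
D(Q)&\le8C_1\gamma, & G(Q)&\le B/\sqrt\tau+15C_1K\gamma.
\end{aligned}
\end{equation}
Then the following hold with probability at least $1-T^{-2}$. The algorithm does not abort. For $1\le j\le J$, the allocation $X^j$ is proportional and satisfies $X^j\ge A^j/2$ and
\[
W(Y)-W(X^j)\le B/\sqrt\tau+O(K\gamma).
\]
Finally, \eqref{eq:inv} holds with $(\tau,Q)$ replaced by $(2\tau,A^J)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\emph{Warm-up.} Fix a checkpoint $\tau<T$, and consider $\tau$ rounds of uniform play. By a Chernoff bound, a given pair has fewer than $\tau/(2nm)$ samples with probability at most $\exp(-\tau/(8nm))\le\exp(-2L)$. Condition on counts that all reach this threshold. The entries of $\hat\mu-\mu$ are then independent and sub-Gaussian with variance proxy $2nm/\tau$.

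Each entry exceeds $2\sqrt{nmL/\tau}$ in absolute value with probability at most $2\exp(-L)$. A union bound over the $2^m$ sign vectors shows that $\|\hat\mu_i-\mu_i\|_1>2\gamma(\tau)$ has probability at most $2^m\exp(-m-L)\le\exp(-L)$. A checkpoint exists only if $nm\le T$, and there are at most $\log_2T$ of them. So with probability at least $1-1/(2T)$, the hypothesis of Lemma \ref{lem:reserve} holds at every checkpoint. Assume that it does.

Let $\tau_1$ be the first of $\tau_0,2\tau_0,\dots$ at which the test passes or which is at least $T$. Put $B=S\sqrt{\tau_1}$. If $\tau_1=\tau_0$, then $B\le4K\sqrt{nmL}$. Otherwise the test failed at $\tau_1/2$, so $S\le K(C_2+2)\lambda(\tau_1/2)$. In either case
\begin{equation}\label{eq:B}
B=O(K\lambda(1)).
\end{equation}
The warm-up and block $0$ of the first phase play $U$. They cost at most $S\min(2\tau_1,T)\le B\sqrt{2T}$.

\emph{Phases.} Suppose $\tau_1<T$. The test passed, so $\rho\ge C_2\lambda(\tau_1)\ge2C_2\gamma(\tau_1)$ and $S\le K(\rho+2\lambda(\tau_1))\le2K\rho$. Condition \eqref{eq:inv} holds for $(\tau_1,U)$, because $\tau_1/n\ge16mL$, $\sum_eY_e/U_e=nm$, $D(U)=0$ and $G(U)=S$.

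A phase with parameter $\tau$ starts after at least $\tau$ rounds, so $\tau\le T$ and there are at most $\log_2T$ phases. By induction, Lemma \ref{lem:phase} applies to all of them, with total failure probability at most $1/(2T)$. On this event every allocation played is proportional. The allocations computed in the phase with parameter $\tau$ are played for at most $3\tau$ rounds. Since $\tau$ doubles, \eqref{eq:B} bounds the regret by
\[
B\sqrt{2T}+\sum_\tau3\tau\Big(\frac B{\sqrt\tau}+O(K\gamma(\tau))\Big)=O\big(K\lambda(1)\sqrt T\big).
\]
The regret is also at most $ST$. This proves (a), and (b) for $b/a\le n$. For $b/a>n$, part (b) follows from Version I, since $m+L\le mL$.

\emph{Running time.} The algorithm solves $O(J\log T)$ convex programs in $O(nm)$ variables. Appendix \ref{app:proposals} shows that feasible solutions of additive accuracy $T^{-O(1)}$ suffice, and the ellipsoid method finds these in $\mathrm{poly}(n,m,\log T)$ time. With an alias table for each column of $X^j$, each round takes $O(1)$ further operations.
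\end{proof}

\subsection{Lower Bounds}

\begin{thm}\label{thm:lower}
Let the values be Gaussian with variance $1$, and suppose an algorithm guarantees regret $\Reg$ on the stated class of normalized instances.
\begin{enumerate}
\item[(a)] For the class of all such instances,
\[
\Reg=\Omega\Big(\min\big\{T\min(n,m),\ n^{3/2}m\sqrt{T(m+\log T)}\big\}\Big).
\]
\item[(b)] For any $\kappa\ge20$ and the class with means in $[3/(\kappa m),\,3/m]$,
\[
\Reg=\Omega\Big(\min\big\{T,\ \min(n,\kappa)\,m\sqrt{nT(m+\log T)}\big\}\Big).
\]
\item[(c)] For the class in (b), if $m\le n$ and $T\ge8n^3$, then also $\Reg=\Omega\big(\min\{T,\sqrt{nm^3T\log T}\}\big)$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:lower}. The instances for (a) and (b) have a few \emph{specialists}, who care mostly about certain types, and many \emph{generalists}, whose constraints are tight. Each extra unit of value for a generalist costs the specialists about $\min(n,\kappa)$ units, or about $n$ units in (a). This factor multiplies the cost of safety margins, which gives the $\log T$ term. It also multiplies the cost of matching types to the wrong generalists, which gives the $m$ term. In (c), the algorithm cannot improve on $U$ at all until it has strong evidence about an individual player.

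\section{Discussion}

\subsection{The Role of the Assumptions}

Normalization cannot simply be dropped, by the $\tilde\Omega(T^{2/3})$ lower bound of \citet{PSZ}. Proportionality cannot be replaced by envy-freeness, by the corresponding lower bound of \citet{SZ}. Our proof uses normalization twice. It makes the fair share $1/n$ a known number, and it makes $\one$ a bundle whose value to every player is known.

\subsection{Limitations and Future Directions}

For general normalized instances, our bounds match up to constants, which we have not tried to optimize. For means in a bounded interval, we do not determine the logarithmic factors in every regime. Theorems \ref{thm:upper}(b) and \ref{thm:lower}(b) differ by a factor of at most $O(\sqrt{\min(m,\log T)})$. Theorem \ref{thm:lower}(c) closes this gap when $\kappa$ is constant, $m\le n$ and $T\ge8n^3$, and shows that $m\log T$ cannot always be replaced by $m+\log T$. The remaining regimes are open. It would also be interesting to find the optimal dependence on $n$ and $m$ under envy-freeness.

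\appendix

\section{Proof of Lemma \ref{lem:phase}}\label{app:phase}

If round $T$ falls inside the phase, we analyze the phase as though it were completed. For each pair $e$, draw in advance two independent i.i.d.\ sequences of values, one for learning samples and one for checking samples.

In a round of block $j$, a learning sample of $e$ occurs with probability $(X^j_e/m)\cdot A^j_e/(4X^j_e)=A^j_e/(4m)$, and the same holds for a checking sample. This probability does not involve $X^j$. Until an abort, the labeled samples therefore agree with those of an experiment that generates them directly with these probabilities and never aborts. We analyze that experiment and show that the abort condition is not met in it. In the experiment, the targets and all sample counts are independent of the checking values.

\subsection{Concentration}\label{app:conc}

\textbf{Counts.} Let $N$ be the number of samples of $e$ with a given label before block $j\ge1$. A Bernoulli variable $I$ with mean $p$ satisfies $\E\exp(p/2-I)\le1$. Iterating this over the rounds gives $\E\exp(M^j_e/(8m)-N)\le1$. Since $M^j_e\ge\tau Q_e\ge16mL$, with probability at least $1-\exp(-L)$ we have
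\begin{equation}\label{eq:counts}
N\ge\frac{M^j_e}{8m}-L\ge\frac{M^j_e}{16m}.
\end{equation}

\textbf{Checking samples.} Condition on the targets and counts, and suppose that \eqref{eq:counts} holds for all pairs. Then $A^j_i\cdot(\tilde\mu_i-\mu_i)$ is sub-Gaussian with variance proxy $16m\sum_k(A^j_{ik})^2/M^j_{ik}$. So with probability at least $1-2\exp(-L)$,
\begin{equation}\label{eq:check}
|A^j_i\cdot(\tilde\mu_i-\mu_i)|\le\zeta_i.
\end{equation}

\textbf{Learning samples.} Let $\Sigma_e(N)$ be the sum of the first $N$ centered learning values of $e$. Put $N^0_e=\tau Q_e/(16m)$ and
\[
\xi_e=\sup_{N\ge N^0_e}|\Sigma_e(N)|\,(N^0_e)^{1/4}N^{-3/4}.
\]
The $\xi_e$ are independent. Under \eqref{eq:counts}, the estimate used for block $j$ satisfies
\begin{equation}\label{eq:err}
|\hat\mu_e-\mu_e|\le\epsilon^j_e\xi_e.
\end{equation}
Apply the maximal inequality $\Pr(\max_{N\le N'}|\Sigma_e(N)|\ge y)\le2\exp(-y^2/(2N'))$ to each range $[2^lN^0_e,2^{l+1}N^0_e]$. For $x\ge2$ this gives
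\[
\Pr(\xi_e>x)\le\sum_{l\ge0}2\exp(-2^{l/2}x^2/4)\le8\exp(-x^2/4).
\]
Hence $\E\exp(\xi_e+\xi_e^2/8)$ is bounded by a universal constant. The variables
\[
\Xi_k=1+\sum_i\big(Y_{ik}+Q_{ik}\exp(\xi_{ik})\big)\exp(\xi_{ik}^2/8)
\]
are independent, and their means are universally bounded because the columns of $Y$ and $Q$ sum to $1$. By Markov's inequality applied to $\prod_k\Xi_k$, there is a universal $C_0$ such that, with probability at least $1-\exp(-L)$,
\begin{equation}\label{eq:Xi}
8\sum_k\log\Xi_k\le C_0(m+L).
\end{equation}

The total failure probability of \eqref{eq:counts}, \eqref{eq:check} and \eqref{eq:Xi} is at most $(2nmJ+2nJ+1)T^{-4}$. This is at most $T^{-2}$, since $16mJ\le T$. From now on we assume that all three hold. We fix $C_1=80\sqrt{C_0}+1641$.

Write $\epsilon_e=\epsilon^1_e=4\sqrt{m/(\tau Q_e)}$, so that $\epsilon^j_e\le\epsilon_e$. Every $X\in\mathcal K$ satisfies
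\begin{equation}\label{eq:second}
\sum_eX_e\epsilon_e^2\le64nm^2/\tau.
\end{equation}
Now let $0\le X'\le X$ for some $X\in\mathcal K$, and suppose $X'_e\le Y_e+Q_e\exp(\xi_e)$ for all $e$. The columns of $X'$ sum to at most $1$, so Jensen's inequality gives $\exp(\sum_iX'_{ik}\xi_{ik}^2/8)\le\Xi_k$. By \eqref{eq:Xi}, $\sum_eX'_e\xi_e^2\le C_0(m+L)$. Cauchy--Schwarz and \eqref{eq:second} then give
\begin{equation}\label{eq:outlier}
\sum_eX'_e\epsilon_e\xi_e\le8\sqrt{C_0}\,\gamma.
\end{equation}

\subsection{Two Consequences of Averaging}

For $s<j$, the total coefficient of $Z^s$ in $A^s+\dots+A^{j-1}$ is $\frac{(j-s)(j-s+1)}{2J(J+1)}\ge\frac{(j-s+1)^2}{4J(J+1)}$. Therefore
\begin{equation}\label{eq:exposure}
M^j_e\ge\tau Q_e+\frac{\tau}{4J^2(J+1)}\sum_{s<j}(j-s+1)^2Z^s_e.
\end{equation}

\begin{lemma}\label{lem:margin}
In every block $j\ge1$, we have $\sum_i\zeta_i\le23\gamma$.
\end{lemma}

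\begin{proof}
Use the norm $\|X\|^2=\sum_eX_e^2/M^j_e$. Write $A^j=(1-\omega_j)Q+V+Z^j/(J(J+1))$, where $V$ collects the terms with $s<j$. Since $M^j\ge\tau Q$ and $Z^j\in\mathcal K$, we have $\|Q\|^2\le m/\tau$ and $\|Z^j\|^2\le4nm/\tau$. By Cauchy--Schwarz and \eqref{eq:exposure},
\[
V_e^2\le\frac{\big(\sum_{s<j}Z^s_e\big)\big(\sum_{s<j}(j-s+1)^2Z^s_e\big)}{J^2(J+1)^2}\le\frac{4M^j_e}{\tau(J+1)}\sum_{s<j}Z^s_e.
\]
The entries of each $Z^s$ sum to $m$, so $\|V\|^2\le4m/\tau$. As $J(J+1)\ge2\sqrt n$, it follows that $\|A^j\|\le4\sqrt{m/\tau}$. Finally, $\sum_i\zeta_i\le\sqrt{32nmL}\,\|A^j\|\le23\gamma$.
\end{proof}

\begin{lemma}\label{lem:ramp}
Let $h^j_e=\log(1+Z^j_e/Q_e)$. For every $e$, we have $\frac1J\sum_{j=1}^J\epsilon^j_eh^j_e\le41\epsilon_e$.
\end{lemma}

\begin{proof}
Put $z_j=Z^j_e/Q_e$ and $v_j=M^j_e/(\tau Q_e)$. Then $z_j\le\tau\le T$, $v_j\ge1$ and $\epsilon^j_e=\epsilon_ev_j^{-1/4}$. Fix $u>0$, and let $j_0<j_1<\cdots$ be the indices with $z_j>u$. By \eqref{eq:exposure},
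\[
v_{j_l}\ge\frac{u}{8J^3}(1^2+\dots+l^2)\ge\frac{ul^3}{24J^3}.
\]
Hence
\[
\sum_{j:z_j>u}v_j^{-1/4}\le1+\Big(\frac{24J^3}u\Big)^{1/4}\sum_{l=1}^Jl^{-3/4}\le1+9Ju^{-1/4}.
\]
Integrate against $du/(1+u)$ over $(0,T)$. Since $\int_0^\infty u^{-1/4}(1+u)^{-1}du=\pi\sqrt2$, we get
\[
\sum_jv_j^{-1/4}\log(1+z_j)\le\log(1+T)+9\pi\sqrt2\,J\le41J.\qedhere
\]
\end{proof}

\subsection{The Proposals}\label{app:proposals}

By \eqref{eq:inv}, $Y\in\mathcal K$. Optimality of $Z^j$ in \eqref{eq:program}, tested in the direction of $Y$, and concavity of $F$ give
\begin{equation}\label{eq:foc}
F(Y;\hat\mu)-F(Z^j;\hat\mu)+\sum_e\Big(\frac{\eta}{Q_e+Z^j_e}-5K\epsilon^j_eh^j_e\Big)(Y_e-Z^j_e)\le K\gamma.
\end{equation}
For an exact maximizer the right side can be replaced by $0$. We keep $K\gamma$ to allow for approximate solutions. Since $Q_e\ge1/T$ and $K\le n\le T$, the last two terms of \eqref{eq:program} have second derivatives bounded by $T^{O(1)}$. If $Z^j$ is optimal to within $\delta$, comparison with $Z^j+\theta(Y-Z^j)$ bounds the left side of \eqref{eq:foc} by $\delta/\theta+\theta T^{O(1)}$ for every $\theta\in(0,1]$. So an inverse polynomial $\delta$ suffices.

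The function $u\mapsto u-4K(1/n-u)_+$ is $5K$-Lipschitz. By \eqref{eq:err}, every allocation $X$ therefore satisfies
\[
|F(X;\hat\mu)-F(X;\mu)|\le5K\sum_eX_e\epsilon^j_e\xi_e.
\]
Also $F(Y;\mu)=W(Y)$ and $\sum_eZ^j_e/(Q_e+Z^j_e)\le nm$. Substituting into \eqref{eq:foc} gives
\begin{equation}\label{eq:onestep}
G(Z^j)+\eta\sum_e\frac{Y_e}{Q_e+Z^j_e}\le\eta nm+\mathcal E_j,
\end{equation}
where
\[
\mathcal E_j=K\gamma+5K\sum_e\epsilon^j_e\Big[Y_e\xi_e+Z^j_e(\xi_e-h^j_e)_++Y_eh^j_e\Big]\ge0.
\]

We bound the three sums in $\mathcal E_j$. The first is at most $8\sqrt{C_0}\gamma$, by \eqref{eq:outlier} with $X'=Y$. The second involves only pairs with $h^j_e<\xi_e$, and these satisfy $Z^j_e\le Q_e\exp(\xi_e)$. So it is also at most $8\sqrt{C_0}\gamma$, by \eqref{eq:outlier} with $X'$ equal to $Z^j$ restricted to those pairs. By Lemma \ref{lem:ramp}, Cauchy--Schwarz and \eqref{eq:second}, the average of the third over $j$ is at most
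\[
41\sum_eY_e\epsilon_e\le41\sqrt{m\cdot64nm^2/\tau}\le328\gamma.
\]
Thus $\frac1J\sum_j\mathcal E_j\le C_1K\gamma$. Recall that $\eta nm=2C_1K\gamma$. From \eqref{eq:onestep} and Lemma \ref{lem:repair}, we conclude that
\begin{equation}\label{eq:avg}
\frac1J\sum_jG(Z^j)\le3C_1K\gamma,\qquad\frac1J\sum_jD(Z^j)\le\tfrac32C_1\gamma.
\end{equation}

\subsection{Completing the Proof}

The functions $G$ and $D$ are convex and nonnegative, and each proposal has weight at most $1/J$ in $A^j$. By \eqref{eq:avg},
\begin{equation}\label{eq:Aj}
G(A^j)\le(1-\omega_j)G(Q)+3C_1K\gamma,\qquad D(A^j)\le(1-\omega_j)D(Q)+\tfrac32C_1\gamma.
\end{equation}
By \eqref{eq:check}, $d_i$ is at least player $i$'s true deficit under $A^j$, and exceeds it by at most $2\zeta_i$. Lemma \ref{lem:margin} and \eqref{eq:inv} give
\[
d\le D(A^j)+46\gamma\le(10C_1+46)\gamma=2C_2\gamma\le\rho.
\]
So there is no abort. By Lemma \ref{lem:repair}, $X^j$ is proportional, $X^j\ge A^j/2$, and
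\[
W(Y)-W(X^j)\le G(A^j)+2Kd\le B/\sqrt\tau+O(K\gamma).
\]

It remains to check \eqref{eq:inv} for $(2\tau,A^J)$. We have $A^J=(Q+\bar Z)/2$, where $\bar Z=\sum_j\alpha_jZ^j$ for weights $0\le\alpha_j\le2/J$ that sum to $1$. The first condition holds because $2\tau A^J\ge\tau Q$. For the second, average \eqref{eq:onestep} with the weights $\alpha_j$, and use $G\ge0$ and convexity of $x\mapsto1/x$:
\[
\eta\sum_e\frac{Y_e}{Q_e+\bar Z_e}\le\eta nm+2C_1K\gamma=2\eta nm.
\]
Hence $\sum_eY_e/A^J_e\le4nm$. The last two conditions follow from \eqref{eq:Aj} with $\omega_J=1/2$, because $\gamma(2\tau)=\gamma/\sqrt2$, $4+\frac32\le8/\sqrt2$ and $\frac{15}2+3\le15/\sqrt2$. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Call a run \emph{successful} if all its allocations are proportional and its regret is at most $\Reg$. In a successful run, $\bar X=\frac1T\sum_tX^t$ is proportional and $W(Y)-W(\bar X)\le\Reg/T$.

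We use three standard facts. First, the divergence between the laws of a run under means $\mu$ and $\mu'$ is $\frac12\sum_e(\mu_e-\mu'_e)^2\,\E_\mu N_e$, where $N_e$ counts the observations of $e$. Second, total variation distance is at most $\sqrt{\KL/2}$. Third, $\KL(\PP\|\PP')\ge\PP(E)\log(1/\PP'(E))-\log2$ for every event $E$.

\subsection{The Base Instances}

There are $r\le n/2$ specialists and $g=n-r$ generalists. The types are divided into \emph{special} and \emph{common} types, each group having size between $m/3$ and $2m/3$. If $m\ge3$, the special types form $p$ pairs. If $m=2$, there is one special type. Put $\beta=r/(0.9n)\le5/9$. Every generalist has the row $\nu$ that spreads total value $\beta$ evenly over the special types and $1-\beta$ evenly over the common types.

\textbf{Instance for (a).} For $m\ge3$, take $r=\min(\lfloor n/2\rfloor,\lfloor m/3\rfloor)$, and give each specialist her own set of $\lfloor m/(3r)\rfloor$ pairs. For $m=2$, take $r=1$, with the special type as her set. Each specialist spreads value $1$ evenly over her set. Put $w=0.9n$. Then $w\beta=r\ge\min(n,m)/5$.

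\textbf{Instance for (b).} Take $r=\lceil4n/\kappa\rceil$, and $p=\lfloor m/3\rfloor$ if $m\ge3$. Each specialist spreads value $0.9$ evenly over the special types and $0.1$ evenly over the common types. Put $w=0.9/\beta$. Then $w\ge0.16\min(n,\kappa)$. Because $\beta\ge4/\kappa$, all entries lie in $[3/(\kappa m),3/m]$, both here and after the perturbations below.

In both instances $w\ge3/2$, and the following hold.
\begin{enumerate}
\item[(P1)] A specialist's value for type $k$ is at most $w\nu_k$, and at most $w\nu_k/2$ if $k$ is common.
\item[(P2)] Let $\phi\ge0.9$. A bundle with mass $2\phi$ in each pair (or mass $\phi$ of the special type, if $m=2$) can be divided among the specialists so that each gets value $\phi w\beta/r\ge1/n$.
\end{enumerate}
Put $W_0=g/n+0.9w\beta$. Suppose each generalist $i$ has her row perturbed to $\nu+\delta_i$. Let $X$ be proportional, and let $\sigma_i=X_i\cdot(\nu+\delta_i)-1/n\ge0$ be her slack. In the rest of the proof of (a) and (b), sums over $i$ run over generalists. By (P1), the specialists have total value at most $w(1-\sum_iX_i\cdot\nu)$. Since $1-g/n=0.9\beta$, this gives
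\begin{equation}\label{eq:lagr}
W(X)\le W_0+w\sum_iX_i\cdot\delta_i-(w-1)\sum_i\sigma_i.
\end{equation}

Parts (a) and (b) follow by taking the larger of the bounds in the next two lemmas. For $m=2$ the first is enough, since then $m\le\log T$.

\subsection{The Cost of Safety Margins}

\begin{lemma}
$\Reg\ge wT\varepsilon/60$, where $\varepsilon=\min\{\beta/2,\ \frac m9\sqrt{n\log T/T}\}$.
\end{lemma}

\begin{proof}
Let $\PP_0$ be the law of a run on the base instance. Let $\PP_i$ be the law when $\beta$ is replaced by $\beta+\varepsilon$ in the row of generalist $i$ only. Each entry of that row changes by at most $3\varepsilon/m$, so
\[
\sum_i\KL(\PP_0\|\PP_i)\le\frac{9\varepsilon^2T}{2m^2}\le\frac{g\log T}9.
\]
Let $E_i$ be the event that $\bar X_i$ has value less than $1/n$ under the modified row. Then $\PP_i(E_i)\le1/T$, and hence
\[
\sum_i\PP_0(E_i)\le\frac g9+\frac{g\log2}{\log T}\le\frac g4.
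\]
By Markov's inequality, there is a successful run on the base instance in which the set $I$ of generalists for whom $E_i$ fails has size at least $g/2\ge n/4$. Fix such a run.

On the base instance $W(Y)\ge W_0$. Indeed, give the specialists $0.9$ of every special type using (P2), and split the rest equally among the generalists. So \eqref{eq:lagr} shows that the total slack $\Sigma=\sum_i\sigma_i$ of $\bar X$ satisfies $(w-1)\Sigma\le\Reg/T$.

Let $x_i$ and $y_i$ be the averages of $\bar X_{ik}$ over the common and the special types, respectively. Proportionality says that $y_i+(1-\beta)(x_i-y_i)\ge1/n$. For $i\in I$ we also have $\sigma_i\ge\varepsilon(x_i-y_i)$. Together with $\sigma_i\ge0$, these imply $\sigma_i\ge\varepsilon(1/n-y_i)$ for $i\in I$.

If $\sum_iy_i\le1/5$, then $\Sigma\ge\varepsilon/20$. Since $w-1\ge w/3$, we get $\Reg/T\ge w\varepsilon/60$.

Otherwise, consider the total bundle of the specialists. Its $\nu$-value is $0.9\beta-\Sigma$, of which at most $0.8\beta$ comes from special types. By (P1), their welfare is at most $\frac w2(0.9\beta+0.8\beta)$. Thus $W(\bar X)\le W_0+\Sigma-w\beta/20$. Since $\Sigma\le2\Reg/T$, we get $\Reg/T\ge w\beta/60$.
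\end{proof}

\subsection{The Cost of Matching Types to Players}

\begin{lemma}
If $m\ge3$, then $\Reg=\Omega\big(wT\min\{\beta,\ m\sqrt{nm/T}\}\big)$.
\end{lemma}

\begin{proof}
Let $\nu_*=\beta/(2p)$ be a generalist's base value for a special type. Put
\[
\chi=\min\{1,p/r\},\qquad q=\frac1{2g\chi}\le\frac12,\qquad\Delta=\min\Big\{\frac{\nu_*}6,\ \frac{\sqrt{gp/T}}{1440}\Big\}.
\]
A \emph{cell} $(i,h)$ consists of a generalist $i$ and a pair $h$. Independently for each cell, let $s_{ih}$ be $+1$ or $-1$ with probability $q/2$ each, and $0$ otherwise. Add $\Delta s_{ih}$ to $i$'s mean for the first type of pair $h$, and subtract it from her mean for the second. The rows remain normalized.

\emph{The optimum.} Call a cell \emph{active} if $s_{ih}\ne0$. Let $\mathcal H$ be the set of active cells that share their generalist with at most $4pq=2p/(g\chi)$ other active cells, and their pair with at most $4gq=2/\chi$ others. By Markov's inequality, $\E|\mathcal H|\ge gpq/2=p/(4\chi)$.

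For each $(i,h)\in\mathcal H$, give generalist $i$ mass $\chi/60$ of both types in pair $h$. This uses at most $(1+2/\chi)\chi/60\le1/20$ of any type. The same count shows that $\chi|\mathcal H|\le3p$. Give the specialists mass
\[
\phi=0.9+\frac{\chi\Delta|\mathcal H|}{30\beta}\le0.95
\]
of every special type. Next, for each $(i,h)\in\mathcal H$, let $i$ trade her share of her less valued type in $h$ to the specialists for the same mass of the other type. She gains $\chi\Delta/30$, and (P2) still applies to the specialists. At this point, each generalist holds value at most
\[
\Big(1+\frac{2p}{g\chi}\Big)\frac{\chi}{30}\cdot2\nu_*\le\frac{3p}{r}\cdot\frac{\nu_*}{15}=\frac1{9n}.
\]
The unassigned bundle has equal masses within each pair, so all generalists give it the same value. That value and the values they already hold add up to $1-\phi\beta+\chi\Delta|\mathcal H|/30=g/n$. The bundle can therefore be divided so that every generalist has exactly $1/n$. This shows that
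\begin{equation}\label{eq:opt}
W(Y)\ge g/n+\phi w\beta=W_0+w\Delta\chi|\mathcal H|/30.
\end{equation}

\emph{The algorithm.} Let $f_{ih}$ be $i$'s share in $\bar X$ of the first type of pair $h$ minus her share of the second. Let $\bar f_{ih}$ be $f_{ih}$ clipped to $[-4\chi,4\chi]$, and put $\Gamma=\sum_{i,h}s_{ih}\bar f_{ih}$. Then $|\Gamma|\le2p$.

Consider a successful run. If $\chi=1$, clipping has no effect. If $\chi=p/r$, note that $i$ values each special type at $\nu_*/2$ or more. Her total special mass is then at most $2(1/n+\sigma_i)/\nu_*\le4\chi+2\sigma_i/\nu_*$. In either case $\sum_h|f_{ih}-\bar f_{ih}|\le2\sigma_i/\nu_*$. Since $2w\Delta/\nu_*\le w/3\le w-1$, inequality \eqref{eq:lagr} gives $W(\bar X)\le W_0+w\Delta\Gamma$. By \eqref{eq:opt}, every successful run satisfies
\begin{equation}\label{eq:V}
\Reg/T\ge w\Delta\Theta,\qquad\text{where }\Theta=\chi|\mathcal H|/30-\Gamma\le2.1p.
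\end{equation}

Let $N_{ih}$ count the items of pair $h$ given to $i$. Compare the joint law of the other signs and the run given $s_{ih}=0$ with the same law given $s_{ih}=\pm1$. The divergence is $\frac12\Delta^2\,\E[N_{ih}\mid s_{ih}=0]\le\Delta^2\,\E N_{ih}$. By Pinsker's inequality,
\[
\E[s_{ih}\bar f_{ih}]\le q\cdot8\chi\cdot\Delta\sqrt{\E N_{ih}/2}\le\frac{3\Delta}g\sqrt{\E N_{ih}}.
\]
Since $\sum_{i,h}N_{ih}\le T$, Cauchy--Schwarz gives $\E\Gamma\le3\Delta\sqrt{pT/g}\le p/480$. Hence $\E\Theta\ge p/120-p/480$. Unsuccessful runs contribute at most $2.1p/T\le p/480$ to this expectation, so some successful run has $\Theta\ge p/240$. By \eqref{eq:V}, $\Reg\ge wT\Delta p/240$. The lemma follows from $p\nu_*=\beta/2$, $p\ge m/6$ and $g\ge n/2$.
\end{proof}

\subsection{Proof of Part (c)}

Assign each player $i$ a favorite type $k(i)$, so that each type $k$ is the favorite of $n_k\le\lceil n/m\rceil$ players. Then $n_k\le\min(2n/m,\,2n/3)$. Let $u_i$ be the indicator vector of $k(i)$, and define
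\[
\mu_i^\pm=\frac{\one}m\pm\Delta\Big(u_i-\frac{\one}m\Big),\qquad
\Delta=\min\Big\{\frac1{2m},\ \frac16\sqrt{\frac{nm\log T}T}\Big\}.
\]
All entries lie in the allowed interval. Let $\PP_0$ be the law of a run on the instance $\mu^+$. Let $\PP_i$ be the law when row $i$ is changed to $\mu_i^-$.

Give each player mass $m/(2n)$ of her favorite type and split the rest equally. Every player then has total mass $m/n$. Under $\mu^+$, her value is $\frac1n+\frac{\Delta m}{2n}(1-n_{k(i)}/n)$. So this instance has $S\ge m\Delta/6$.

Call $X$ \emph{neutral} if $X_i\cdot\mu_i^+\ge1/n$ and $X_i\cdot\mu_i^-\ge1/n$ for all $i$. Adding these inequalities gives $\|X_i\|_1\ge m/n$ for all $i$, so equality holds throughout. A neutral allocation therefore has $\|X_i\|_1=m/n$, $X_{i,k(i)}=1/n$, and welfare $1$.

Let $E_i$ be the event that some allocation is not neutral and that the first such allocation has $X_i\cdot\mu_i^-<1/n$. Then $\PP_i(E_i)\le1/T$. Let $\Lambda$ be the likelihood ratio $d\PP_0/d\PP_i$ of the observations made before the first non-neutral round, or of all observations if there is none. For a unit Gaussian whose mean is shifted by $x$, the likelihood ratio has second moment $\exp(x^2)$. So in each neutral round, the conditional second moment under $\PP_i$ of the new factor of $\Lambda$ is at most
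\[
1+\frac{\exp(4\Delta^2)-1}{nm}+\frac{\exp(4\Delta^2/m^2)-1}{n}\le1+\frac{12\Delta^2}{nm}.
\]
Hence $\E_i\Lambda^2\le\exp(12T\Delta^2/(nm))\le T^{1/3}$. By Cauchy--Schwarz,
\[
\PP_0(E_i)\le\sqrt{\PP_i(E_i)\,\E_i\Lambda^2}\le T^{-1/3}\le\frac1{2n}.
\]
Thus there is a successful run on $\mu^+$ in which no $E_i$ occurs. Every allocation in this run is neutral, so $\Reg\ge TS\ge Tm\Delta/6$. \qed

\end{document}
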